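\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\End}{{\rm End}}
\newcommand{\NS}{{\rm NS}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{The Picard numbers of Fano surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsection*{Introduction.}

The lines of a smooth complex cubic threefold form a surface $S$ of general type, called its Fano surface. Its Albanese variety is the intermediate Jacobian of the cubic \cite{CG}. In \cite{R2}, Roulleau proved that $S$ and its Albanese variety have the same Picard number, so that $1\leq\rho_S\leq25$. He also showed that $\rho_S=1$ generically, and that the surfaces with $12$ elliptic curves have $\rho_S=12$, $13$ or $25$. This paper determines all the values of $\rho_S$ and studies the size of the loci on which they are taken.

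The first part is devoted to the following two results.

\begin{thm}\label{thm:values}
An integer is the Picard number of a Fano surface if and only if it belongs to
\[
\mathcal{P}=\{1,2,3,4,5,6,7,8,9,10,11,12,13,15,17,25\}.
\]
Each element of $\mathcal{P}$ is the Picard number of infinitely many non-isomorphic Fano surfaces that are defined over number fields and contain no elliptic curve.
\end{thm}

By \cite{R1}, the last condition means that the cotangent bundle is ample.

Let $\M$ be the $10$ dimensional moduli space of smooth cubic threefolds, or equivalently of Fano surfaces. For $r\in\mathcal{P}$, let $d(r)$ be the largest dimension of an irreducible subvariety of $\M$ whose very general member has Picard number $r$. Define $\delta(r)$ by the table:
\[
\begin{array}{c|cccccccccccccccc}
r&1&2&3&4&5&6&7&8&9&10&11&12&13&15&17&25\\ \hline
\delta(r)&10&7&5&4&3&2&2&1&2&1&1&1&0&1&0&0
\end{array}
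\]

\begin{thm}\label{thm:dim}
We have $d(r)=\delta(r)$ for $r\neq5,6,8$. For $r=5,6,8$, we have $\delta(r)\leq d(r)\leq\delta(r)+1$.
\end{thm}

We have not been able to decide between the two values in these three cases. Remark \ref{rem:open} describes what remains to be excluded.

That $\rho_S$ lies in $\mathcal{P}$ is a known property of abelian fivefolds (see Hulek and Laface \cite{HL}), so the point of Theorem \ref{thm:values} is existence. Some values follow from earlier work. Achter \cite{Achter} classified the endomorphism algebras attached to cyclic cubic threefolds, and one reads from his list the values $1,2,3,5,7,12,13,25$. Van Geemen and Yamauchi \cite{GY} decomposed the intermediate Jacobians of the cubics with an automorphism of order $5$. Hartlieb \cite{Hartlieb} studied the families of cubics invariant under a subgroup of $PSL_2(\mathbb{F}_{11})$ and proved that those of $\mathfrak{A}_4$ and $\mathfrak{A}_5$ are special subvarieties. The second of these gives the values $15$ and $25$ (for maximal Picard number, see also \cite{Beauville}). Our examples are found by cutting five of these families with rational translates of symmetric subdomains, a technique that goes back to Colombo and Pirola \cite{CP}.

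In the second part, we study the Noether-Lefschetz locus $\{\rho_S\geq2\}$, which is a countable union of irreducible closed subvarieties of $\M$. Let $\mathcal{E}\subset\M$ be the locus of the surfaces that contain an elliptic curve. Let $\mathcal{I}\subset\M$ be the closure of the locus of the cubic forms invariant under ${\rm diag}(-1,-1,1,1,1)$. These loci are irreducible of dimensions $7$ and $6$; their period maps are studied in \cite{CZ} and \cite{CMZ}.

\begin{thm}\label{thm:NL}
1) The components of the Noether-Lefschetz locus have codimension at least $3$, and $\mathcal{E}$ is the only one of codimension $3$.\\
2) The components of codimension $4$ are exactly $\mathcal{I}$ and the components other than $\mathcal{E}$ whose very general member maps onto an elliptic curve.
\end{thm}

For surfaces of degree at least $5$ in $\mathbb{P}^3$, Green and Voisin proved that the largest Noether-Lefschetz component consists of the surfaces that contain a line, and Voisin found the next one \cite{Green}, \cite{Voisin1}, \cite{Voisin2}. Theorem \ref{thm:NL} is the corresponding statement for Fano surfaces. The bounds come, as in their work, from the Jacobian ideal. The cases of equality require a second order computation.

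\section{Preliminaries on Fano surfaces.}

\subsection{The Albanese variety and elliptic curves.}

Let $V$ be a $5$ dimensional complex vector space. Let $F\in S^3V^*$ define a smooth cubic $X\subset\mathbb{P}(V)$, let $S$ be its Fano surface and let $A$ be the Albanese variety of $S$. By \cite{CG}, the surface $S$ determines $X$ and embeds in $A$, and $A$ is principally polarized with tangent space $V$. We write $\sim$ for isogeny.

\begin{thm}[Roulleau \cite{R2}]
We have $\rho_S=\rho_A$.
\end{thm}

The space $\NS(A)\otimes\Q$ is the subspace of $\End(A)\otimes\Q$ fixed by the Rosati involution \cite[5.2]{BL}. In particular $\rho_{B\times B'}\geq\rho_B+\rho_{B'}$, with equality if ${\rm Hom}(B,B')=0$. For an elliptic curve $E$, the Picard number of $E^k$ is $k^2$ if $E$ has complex multiplication (CM), and $k(k+1)/2$ otherwise.

An \emph{Eckardt point} of $X$ is the vertex of a hyperplane section that is a cone. By \cite{R1}, the surface $S$ contains an elliptic curve if and only if $X$ has an Eckardt point. In that case $F=x_1^2x_2+C(x_2,\dots,x_5)$ in suitable coordinates, so that $X$ is invariant under a reflection. These cubics form the irreducible closed subset $\mathcal{E}$, of dimension $7$.

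For $p\in V$, we denote by $\partial_p$ the derivative in the direction $p$. Since $X$ is smooth, the linear form $\partial_p^2F$ is non-zero for $p\neq0$.

\begin{lem}\label{lem:eckardt}
Let $p\neq0$. If $\partial_pF=xm$ for linear forms $x,m$ with $m(p)=0$, then $p$ is an Eckardt point.
\end{lem}
\begin{proof}
We have $\partial_p^2F=x(p)m\neq0$, so we may assume $x(p)=1$. Then $\partial_p$ kills $F-\frac12x^2m$, and the section $X\cap\{m=0\}$ is a cone with vertex $p$.
\end{proof}

\subsection{The period map.}\label{par:period}

Let $J=\bigoplus J_k$ be the Jacobian ideal of $F$, let $R=\bigoplus R_k$ be the Jacobian ring, and let $\Omega=\sum(-1)^ix_i\,dx_1\cdots\widehat{dx_i}\cdots dx_5$. We use the following results of Griffiths \cite{Griffiths}. The map
\[
\omega:x\mapsto{\rm Res}\,\frac{x\Omega}{F^2}
\]
identifies $V^*$ with $H^{2,1}(X)=H^{1,0}(A)$. For a vector field $\xi$ on $V$ with quadratic coefficients, we have
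\begin{equation}\label{eq:griffiths}
2\,{\rm Res}\,\frac{\xi(F)\Omega}{F^3}=\omega({\rm div}\,\xi)\quad\textrm{in }H^3(X,\C).
\end{equation}

Let $\B$ be the local deformation space of $X$, a small ball with tangent space $R_3$. The map $\B\to\M$ has finite fibres, and the period map embeds $\B$ in the Siegel space $\HH_5$, whose tangent space is $S^2V$. Up to a scalar, its differential sends $P\in R_3$ to the symmetric form $(x,x')\mapsto xx'P\in R_5\simeq\C$ on $V^*$. By Macaulay duality, the image is the annihilator of $J_2$. In other words, the tangent space to $\B$ is
\[
T_F=\ker\left(c_F:S^2V\to V^*\right),\qquad c_F(vw)=\partial_v\partial_wF.
\]

For a subspace $U\subset V$, let $J_U\subset S^2U^*$ be the restriction of $J_2$ to $U$, and put
\[
\Pi(U)=\{p\in V\mid\partial_pF\textrm{ vanishes on }U\}.
\]

\begin{lem}\label{lem:rank}
We have $\dim c_F(S^2U)=\dim J_U=5-\dim\Pi(U)\geq\dim U$.
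\end{lem}
\begin{proof}
Up to a scalar, the transpose of $c_F:S^2U\to V^*$ is $p\mapsto\partial_pF|_U$. This gives the equalities. The quadrics of $J_U$ have no common zero in $\mathbb{P}(U)$, which gives the inequality.
\end{proof}

Let $N\subset\B$ be a connected complex submanifold. A rational matrix defines an element of $\End(A)\otimes\Q$ either on all of $N$ or on a proper analytic subset. Thus the endomorphisms at a very general point extend over $N$. We denote by $\rho(N)$ the Picard number at such a point; it is the minimum of $\rho_S$ on $N$.

The locus $\{\rho_S\geq r\}$ is a countable union of closed algebraic subvarieties of $\M$. If $\rho(N)=r$, then by Baire's theorem the image of $N$ lies in an irreducible one, and the very general member of that subvariety has Picard number $r$. Therefore $d(r)$ is also the largest dimension of such an $N$ with $\rho(N)=r$, the cubic $X$ being arbitrary.

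\section{Fano surfaces with a given Picard number.}

\subsection{Upper bounds.}

The algebra $\End(A)\otimes\R$ acts faithfully on $V$, and the Rosati involution is the adjoint for the Hermitian form of the polarization. This algebra is a product of algebras $M_k(D)$, where $D$ is $\R$, $\C$ or the quaternions, each with conjugate transposition as involution. Accordingly $V$ is an orthogonal sum of \emph{blocks} $U^{\oplus k}$, where $U$ is a complex vector space with an action of $D$. The contribution of a block to $\rho_A$ is the real dimension of the space of Hermitian matrices in $M_k(D)$.

By means of the Hermitian form, we view a tangent vector $q\in S^2V$ to $\HH_5$ as an antilinear endomorphism of $V$: it is the derivative of the complex structure. If the endomorphisms of $A$ extend in the direction $q$, they commute with $q$. Then $q$ preserves each block and acts on it diagonally, through an element of $S^2U$ that commutes with $D$.

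If $D\neq\R$, let $U=U_+\oplus U_-$ be the eigenspace decomposition of a square root of $-1$ in $D$. Being antilinear, $q$ exchanges $U_+$ and $U_-$, so its component lies in $U_+\otimes U_-$.

This gives the following list of blocks, where $w$ bounds the dimension of the space of possible components of $q$:
\[
\begin{array}{l|l|c|c|c}
\textrm{block}&&\textrm{dimension}&\rho&w\\ \hline
n&k=1&n&1&n(n+1)/2\\
\mathsf{R}_k&k\geq2,\ \dim U=1,\ D=\R&k&k(k+1)/2&1\\
\mathsf{C}_k&k\geq2,\ \dim U=1,\ D=\C&k&k^2&0\\
\mathsf{D}&k=2,\ \dim U=2,\ D=\R&4&3&3\\
\mathsf{D}'&k=2,\ \dim U=2,\ D\neq\R&4&4\textrm{ or }6&1
\end{array}
\]
We call the blocks of the first line \emph{scalar} and name them by their dimension. The \emph{type} of $A$ is the list of its blocks.

\begin{prop}\label{prop:upper}
Let $N\subset\B$ be a connected submanifold. The type at a very general point of $N$ is one of the following. It is followed by a pair $(\rho,b)$ such that $\rho(N)=\rho$ and $\dim N\leq b$.
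\[
\begin{array}{ll|ll|ll}
5&(1,10)&\mathsf{C}_2,2,1&(6,2)&\mathsf{D},1&(4,3)\\
4,1&(2,7)&\mathsf{C}_2,1,1,1&(7,2)&\mathsf{D}',1&(5\textrm{ or }7,1)\\
3,2&(2,6)&\mathsf{R}_3,2&(7,2)&\mathsf{R}_3,\mathsf{R}_2&(9,2)\\
3,1,1&(3,5)&\mathsf{R}_3,1,1&(8,2)^*&\mathsf{R}_3,\mathsf{C}_2&(10,1)\\
2,2,1&(3,5)&\mathsf{C}_3,2&(10,1)&\mathsf{C}_3,\mathsf{R}_2&(12,1)\\
2,1,1,1&(4,4)&\mathsf{C}_3,1,1&(11,1)&\mathsf{C}_3,\mathsf{C}_2&(13,0)\\
1,1,1,1,1&(5,4)^*&\mathsf{R}_2,\mathsf{R}_2,1&(7,2)&\mathsf{R}_5&(15,1)\\
\mathsf{R}_2,3&(4,4)&\mathsf{R}_2,\mathsf{C}_2,1&(8,1)&\mathsf{C}_5&(25,0)\\
\mathsf{R}_2,2,1&(5,3)&\mathsf{C}_2,\mathsf{C}_2,1&(9,0)&&\\
\mathsf{R}_2,1,1,1&(6,3)^*&\mathsf{R}_4,1&(11,1)&&\\
\mathsf{C}_2,3&(5,3)&\mathsf{C}_4,1&(17,0)&&
\end{array}
\]
In particular $\rho(N)\in\mathcal{P}$. We have $b\leq\delta(\rho)$, except for the three starred types, where $b=\delta(\rho)+1$.
\end{prop}
\begin{proof}
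At a very general point, the tangent space to $N$ lies in $W\cap T_F$. Here $W\subset S^2V$ has dimension at most $\sum w$ and contains $S^2U$ for each scalar block $U$. Let $m$ be the largest dimension of a scalar block, or $0$ if there is none. By Lemma \ref{lem:rank}, the map $c_F$ has rank at least $m$ on $W$. Thus $\dim N\leq\sum w-m$. The table gives this number for every list of blocks of total dimension $5$.
\end{proof}

\subsection{Five families through the Klein cubic.}

The lower bounds are given by the next proposition.

\begin{prop}\label{prop:lower}
Let $r\in\mathcal{P}$. There exists a connected submanifold $N$ of a local deformation space, consisting of cubics without Eckardt point, such that $\rho(N)=r$ and
\[
\dim N=\delta(r)\ \textrm{ if }r\neq2,\qquad\dim N=6\ \textrm{ if }r=2.
\]
For $r=13,17,25$, there are infinitely many non-isomorphic such cubics.
\end{prop}

The proof occupies the rest of this paragraph. The automorphism group of the Klein cubic $\sum_{i\in\Z/5\Z}x_i^2x_{i+1}=0$ is $PSL_2(\mathbb{F}_{11})$. It lifts to a subgroup of $SL(V)$ that fixes the equation, and its elements of order $2,3,5,6$ have traces $1,-1,0,1$ (see \cite{Adler}, \cite[Section 5]{Hartlieb}). No involution is projectively a reflection, so the Klein cubic has no Eckardt point. Its deformation space settles the case $r=1$, by Proposition \ref{prop:upper}.

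We use the following subgroups $G$; the decompositions are read from the traces.
\[
\begin{array}{l|l|c|c}
G&V&\dim(S^2V)^G&\dim(V^*)^G\\ \hline
\Z/2\Z&\mathbf{1}^3\oplus\chi^{\oplus2}&9&3\\
(\Z/2\Z)^2&\mathbf{1}^2\oplus\chi_1\oplus\chi_2\oplus\chi_3&6&2\\
\textrm{dihedral of order }12&\mathbf{2}\oplus\mathbf{2}'\oplus\mathbf{1}&3&1\\
\mathfrak{A}_4&\mathbf{3}\oplus\epsilon\oplus\bar\epsilon&2&0\\
\mathfrak{A}_5&\mathbf{5}&1&0
\end{array}
\]
Here $\mathbf{1}$ is trivial, $\chi$ and the $\chi_i$ are the characters of order $2$, and $\epsilon$ is a character of order $3$. The representations $\mathbf{2}\not\simeq\mathbf{2}'$, $\mathbf{3}$, $\mathbf{5}$ are absolutely irreducible and defined over $\Q$.

In each case, let $F$ be a general $G$-invariant form. Like the Klein cubic, it is smooth and has no Eckardt point. We take $\B$ small enough to avoid $\mathcal{E}$. The fixed locus $\B^G$ is smooth, and its tangent space is the kernel of the surjection
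\[
c_F:(S^2V)^G\to(V^*)^G.
\]
Since $G\subset SL(V)$, it acts on $A$ with analytic representation $V$. The group algebra decomposes $A$ up to isogeny over $\B^G$ \cite[13.6]{BL}. A symplectic basis of the rational homology of a factor gives a period map of that factor. Its differential is the projection to the corresponding summand of $(S^2V)^G$.

We write $\HH=\HH_1$. Two points of $\HH$ define isogenous curves if and only if they are equivalent under $GL_2^+(\Q)$. We will use that $Sp_{2g}(\Q)$ is dense in $Sp_{2g}(\R)$, and that the points with CM by a given imaginary quadratic field are dense in $\HH$.

\subsubsection{The values $2$, $3$, $4$ and $5$.}

Let $G=\Z/2\Z$. We have $V=V_3\oplus V_2$ with $V_3=V^G$, and $A\sim B_3\times B_2$. The manifold $\B^G$ has dimension $6$. By Lemma \ref{lem:rank}, $c_F$ already maps $S^2V_3$ onto $(V^*)^G$. Thus the period map $\B^G\to\HH_2$ of $B_2$ is a submersion.

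Choose $\gamma\in Sp_4(\Q)$ such that its image contains $\gamma({\rm diag}(i,i))$. Consider the inverse images of
\[
\HH_2,\quad\gamma\{{\rm diag}(\tau,\tau')\},\quad\gamma\{{\rm diag}(\tau,\tau)\},\quad\gamma({\rm diag}(i,i)).
\]
Their components have dimensions $6,5,4,3$. On the first two, $\rho$ is at least $2$ and $3$ respectively. On the third, $A$ has a non-scalar block, and on the fourth it has a block $\mathsf{C}_k$. By Proposition \ref{prop:upper}, the very general Picard numbers are exactly $2,3,4,5$.

\subsubsection{The value $6$.}

Let $G=(\Z/2\Z)^2$. We have $V=V_2\oplus\C e_1\oplus\C e_2\oplus\C e_3$, where $V_2=V^G$ and the $e_i$ are unit eigenvectors. In adapted coordinates,
\[
F=H+\ell_1x_1^2+\ell_2x_2^2+\ell_3x_3^2+ax_1x_2x_3,
\]
where $H$ is a cubic form on $V_2$ and the $\ell_i\in V_2^*$ are pairwise independent, since $F$ is general. We have $A\sim B_2\times E_1\times E_2\times E_3$, and $\B^G$ is a submanifold of dimension $4$ in $\HH_2\times\HH^3$.

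For $\gamma\in Sp_4(\R)$ and $g\in SL_2(\R)$, consider the polydisc
\[
Y_{\gamma,g}=\{(\gamma({\rm diag}(\tau_4,\tau_5)),\ \tau_1,\ g\tau_1,\ \tau_3)\}\subset\HH_2\times\HH^3.
\]
Let $(v,v')$ be an orthonormal basis of $V_2$ and let $|\zeta|=1$. We can choose $\gamma,g$ so that $Y_{\gamma,g}$ passes through the base point with coordinate directions $v^2$, $v'^2$, $e_1^2+\zeta e_2^2$, $e_3^2$. Their images under $c_F$ are
\[
\partial_v^2H,\quad\partial_{v'}^2H,\quad2(\ell_1+\zeta\ell_2),\quad2\ell_3.
\]

We may assume that these four forms are pairwise independent. Indeed, the last two are independent for general $\zeta$. The map $v\mapsto\partial_v^2H$ defines a morphism $\mathbb{P}^1\to\mathbb{P}^1$ of degree $2$. So the remaining conditions define a non-empty Zariski open set of bases $(v,v')$, and the orthonormal bases are Zariski dense.

It follows that $Y_{\gamma,g}$ meets $\B^G$ transversally along a surface on which any two of $\tau_1,\tau_3,\tau_4,\tau_5$ are local coordinates. These conditions are open, so they still hold on a small surface $N\subset Y_{\gamma,g}\cap\B^G$ for nearby rational $\gamma,g$. On $N$ we have $A\sim E_1^2\times E_3\times E_4\times E_5$. At a very general point, these four curves are pairwise non-isogenous and without CM. Hence $\rho(N)=6$.

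\subsubsection{The values $7$, $8$, $11$ and $17$.}

Let $G$ be dihedral of order $12$. We have $A\sim E_1^2\times E_2^2\times E_3$, and $\B^G$ is a surface in $\HH^3$. The space $(S^2V)^G$ has a basis $q_1,q_2,q_3$, with one vector for each summand of $V$.

Let $Q_1,Q_2,Q_3$ be the invariant quadratic forms of the summands, and let $x$ span $(V^*)^G$. The cubic $xQ_i$ is invariant, and its contraction with $q_i$ is non-zero. As $F$ is general, the three forms $c_F(q_i)$ are therefore non-zero. So $\B^G$ is, over a small bidisc, a graph
\[
\tau_3=\varphi(\tau_1,\tau_2),
\]
and the partial derivatives $\varphi_1,\varphi_2$ do not vanish. Any two of the $\tau_i$ are local coordinates, hence $\rho(\B^G)=3+3+1=7$.

$\blacksquare$ There is a CM value of $\tau_1$ such that $\varphi(\tau_1,\cdot)$ is not a local hyperbolic isometry. Otherwise, by density, the equality
\[
|\varphi_2|\,{\rm Im}\,\tau_2={\rm Im}\,\varphi
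\]
would hold everywhere. Then $\log{\rm Im}\,\varphi$ would be harmonic in $\tau_1$, whereas its Laplacian is $-|\varphi_1|^2/({\rm Im}\,\varphi)^2\neq0$.

Fix such a value and let $\tau_2$ vary. At a very general point of this curve, $E_2$ and $E_3$ have no CM and are not isogenous. The Picard number is $4+3+1=8$.

$\blacksquare$ Let $(\tau_1^0,\tau_2^0)$ be the base point. When $g\in SL_2(\R)$ runs through the elements with $g\tau_1^0=\tau_2^0$, the derivative $g'(\tau_1^0)$ runs through a circle centered at $0$. Since $\varphi_1\varphi_2\neq0$, the number $|\varphi_1+\varphi_2g'|$ takes infinitely many values. We can thus choose $g$ so that the derivative of
\[
\psi(\tau)=\varphi(\tau,g\tau)
\]
at $\tau_1^0$ has hyperbolic norm different from $0$ and $1$. After a small perturbation, we may assume $g\in SL_2(\Q)$.

On the curve $N=\{\tau_2=g\tau_1\}$, we have $A\sim E_1^4\times E_3$. The map $\psi$ is neither constant nor given by an element of $GL_2^+(\Q)$. Thus $E_1\not\sim E_3$ at a very general point, and $\rho(N)=10+1=11$.

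$\blacksquare$ By paragraph \ref{par:period} and Proposition \ref{prop:upper}, the image of this last curve $N$ lies on an algebraic curve of $\M$. The elliptic factors of $A$ are defined over a finite extension of its function field. So the Zariski closure $\Gamma\subset\C^2$ of the points $(j(\tau),j(\psi(\tau)))$ is an irreducible curve.

By Andr\'e's theorem \cite{Andre}, an irreducible curve in $\C^2$ that contains infinitely many pairs of CM invariants is a horizontal line, a vertical line or a modular curve $Y_0(n)$. The properties of $\psi$ exclude these possibilities for $\Gamma$. Hence, for infinitely many points of $N$, the curve $E_1$ has CM and $E_3$ does not. At these points, the Picard number is $16+1=17$.

\subsubsection{The values $9$, $10$, $12$, $13$, $15$ and $25$.}

These values come from the two special families of \cite{Hartlieb}. Let $G=\mathfrak{A}_4$ and $K=\Q(\sqrt{-3})$. We have $A\sim E^3\times B$, where $K$ acts on the abelian surface $B$ with signature $(1,1)$. The period domain of $B$ is the disc $\mathbb{D}$ of negative lines in the Hermitian plane $H_1(B,\R)$ over $K\otimes\R$. Since $(V^*)^G=0$, the manifold $\B^G$ is open in $\HH\times\mathbb{D}$.

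The subspace $\wedge_K^2H^1(B,\Q)$ of $H^2(B,\Q)$ has dimension $2$, has type $(1,1)$, and contains no non-zero $G$-invariant class. Together with the polarization, this gives $\rho_B\geq3$. Only countably many abelian surfaces have Picard number $4$, so $\rho_B=3$ for very general $B$. Such a $B$ has no CM elliptic factor. At the $K$-rational lines, which are dense in $\mathbb{D}$, we have $B\sim E_0^2$, where $E_0$ has CM by $K$. We obtain:
\[
\begin{array}{l|l|c|c}
E&B&\textrm{dimension}&\rho\\ \hline
\textrm{very general}&\textrm{very general}&2&6+3=9\\
\textrm{very general}&\sim E_0^2&1&6+4=10\\
\textrm{fixed, with CM}&\textrm{very general}&1&9+3=12\\
\textrm{CM by a field other than }K&\sim E_0^2&0&9+4=13\\
\textrm{CM by }K&\sim E_0^2&0&25
\end{array}
\]
Each of the last two cases occurs on a dense subset of $\B^G$.

Finally, for $G=\mathfrak{A}_5$, we have $A\sim E^5$ and $\B^G$ is open in $\HH$. Thus $\rho(\B^G)=15$. Proposition \ref{prop:lower} is proved. $\Box$

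\subsection{Proof of Theorems \ref{thm:values} and \ref{thm:dim}.}

Proposition \ref{prop:upper} gives $\rho_S\in\mathcal{P}$ (take for $N$ a point) and the upper bounds for $d(r)$. Proposition \ref{prop:lower} gives $d(r)\geq\delta(r)$ for $r\neq2$. On $\mathcal{E}$ the variety $A$ is not simple, and $\dim\mathcal{E}=7$. By Proposition \ref{prop:upper}, its very general member has Picard number $2$. This proves Theorem \ref{thm:dim}.

Proposition \ref{prop:lower} also gives, for each $r\in\mathcal{P}$, infinitely many complex Fano surfaces with $\rho_S=r$ and no elliptic curve. If all of them are defined over $\overline{\Q}$, Theorem \ref{thm:values} follows.

Otherwise, let $F$ be the equation of one that is not. Let $Y$ be the $\overline{\Q}$-Zariski closure of $F$ in the variety of smooth cubic forms without Eckardt point. The geometric generic Fano surface over $Y$ has Picard number $r$. By a specialization theorem of Andr\'e (see \cite[Theorem 1.1]{MP}), a smooth proper family over an irreducible $\overline{\Q}$-variety has a fibre over a $\overline{\Q}$-point with the same Picard number as the geometric generic fibre. We apply this repeatedly, each time removing from $Y$ the $GL(V)$-orbits of the points already found. These orbits are closed and do not contain $F$, so the process gives infinitely many surfaces. $\Box$

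\begin{rem}\label{rem:open}
A family of dimension $\delta(r)+1$ would have one of the three starred types. It would be a hypersurface in a Shimura variety uniformized by $\HH^5$, $\HH^4$ or $\HH^3$, for $r=5$, $6$ or $8$ respectively. Along it, $c_F$ would have rank $1$ on the tangent space of that Shimura variety. We know no such family, but we have no proof that none exists.
\end{rem}

\section{The largest components of the Noether-Lefschetz locus.}

Let $Z$ be a component of dimension at least $6$. By Proposition \ref{prop:upper}, its very general member has type $(4,1)$ or $(3,2)$, with $\dim Z\leq7$ or $\dim Z=6$ respectively. A non-scalar symmetric endomorphism of $A$ has two eigenvalues. Their multiplicities differ, so they are rational. Thus the two blocks are tangent to abelian subvarieties, which are simple because $\rho_A=2$.

\subsection{A second order condition.}

In this paragraph, we suppose that $Z$ has type $(4,1)$ and dimension $7$, or type $(3,2)$ and dimension $6$. Let $F$ be a very general point of $Z$, and let $N\subset\B$ be a smooth branch of $Z$ through it. Write $V=U\oplus U'$, where $U$ is the larger block, and put $c=\dim U'\in\{1,2\}$.

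The decomposition extends over $N$. At every point, the tangent space to $N$ lies in $(S^2U\oplus S^2U')\cap T_F$. By Lemma \ref{lem:rank}, this space has dimension at most $\dim N$. So equality holds, and at every point of $N$:
\begin{equation}\label{eq:equality}
S^2U\cap T_F\subset TN,\qquad\dim J_U=5-c,\qquad\dim\Pi(U)=c.
\end{equation}

Choose equations $x_1,\dots,x_c$ of $U$ and a basis $p_1,\dots,p_c$ of $\Pi=\Pi(U)$, and write $\partial_a=\partial_{p_a}$. Choose linear forms $m_{ai}$ such that
\[
\partial_aF=\sum_im_{ai}x_i.
\]
Let $\Delta$ be the determinant of the matrix $(m_{ai})$ and let $(m^{ia})$ be its adjugate, with $m^{11}=1$ if $c=1$. Then
\begin{equation}\label{eq:adj}
\sum_am^{ia}\partial_aF=\Delta x_i,\qquad\sum_im_{bi}m^{ia}=\delta_{ab}\Delta.
\end{equation}

\begin{prop}\label{prop:second}
For all such choices and all $b$, the form
\[
\kappa_b=\sum_{a,i}(\partial_am_{bi})\,m^{ia}
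\]
vanishes on $U$.
\end{prop}
\begin{proof}
Let $\lambda$ be any form of degree $3-c$. By (\ref{eq:adj}), we have $x_i\lambda\Delta\in J$ for all $i$. So the tangent vector defined by the cubic $\lambda\Delta$ lies in $S^2U$, and by (\ref{eq:equality}) it is tangent to $N$.

Choose an arc $F_t$ in $N$ with this tangent vector, in coordinates such that the subspace $U\subset V$ does not depend on $t$. Its derivative at $0$ is
\[
\dot F=\lambda\Delta+\eta(F),
\]
where $\eta$ is a linear vector field. By (\ref{eq:adj}), we have $x_i\dot F=\xi_i(F)$, where
\[
\xi_i=\sum_a\lambda m^{ia}\partial_a+x_i\eta.
\]

Let $B\subset A$ be the abelian subvariety tangent to $U$. The spaces $H^1(A/B,\C)$ form a local subsystem of $H^3(X_t,\C)$, whose $(2,1)$ part is spanned by the classes $\omega_t(x_i)$. The Gauss-Manin derivative of $\omega_t(x_i)$ belongs to this subsystem. By (\ref{eq:griffiths}), its value at $0$ is
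\[
-2\,{\rm Res}\,\frac{x_i\dot F\Omega}{F^3}=-\omega({\rm div}\,\xi_i).
\]
Hence ${\rm div}\,\xi_i$ vanishes on $U$, that is:
\begin{equation}\label{eq:eta}
\eta(x_i)=-\sum_a\partial_a(\lambda m^{ia})\quad\textrm{on }U.
\end{equation}

The dimension of $\Pi$ is constant along the arc. So $p_b$ extends to a vector $p_b(t)$ with $\partial_{p_b(t)}F_t|_U=0$. Differentiating, we get $\partial_b\dot F|_U\in J_U$. The commutator $[\partial_b,\eta]$ is a constant vector field, so $\partial_b(\eta(F))\equiv\eta(\partial_bF)$ modulo $J_2$. Moreover $\eta(\partial_bF)=\sum_im_{bi}\eta(x_i)$ on $U$. With (\ref{eq:eta}), we see that $J_U$ contains the restriction of
\[
\partial_b(\lambda\Delta)-\sum_{a,i}m_{bi}\partial_a(\lambda m^{ia}).
\]
This expression equals $\lambda\kappa_b$: to see it, multiply the second identity of (\ref{eq:adj}) by $\lambda$, apply $\partial_a$ and sum over $a$.

Thus $\lambda\kappa_b|_U\in J_U$ for every $\lambda$. Suppose that $\kappa_b|_U\neq0$. If $c=1$, then $J_U=S^2U^*$, which contradicts $\dim J_U=4$. If $c=2$, the $3$ dimensional space $J_U$ equals $\kappa_b|_U\cdot U^*$. It then has base points, which contradicts the smoothness of $X$.
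\end{proof}

\subsection{Proof of Theorem \ref{thm:NL}.}

Suppose that $\dim Z=7$. Then $c=1$ and $\partial_1F=m_{11}x_1$. Proposition \ref{prop:second} says that $m_{11}(p_1)=0$, so $p_1$ is an Eckardt point by Lemma \ref{lem:eckardt}. Hence $Z=\mathcal{E}$. This proves part 1).

For part 2), the main step is the following lemma.

\begin{lem}\label{lem:32}
If $Z$ has type $(3,2)$ and dimension $6$, then $Z=\mathcal{I}$.
\end{lem}
\begin{proof}
The variety $A$ contains no elliptic curve, so $X$ has no Eckardt point. We use coordinates $x_1,x_2,y_1,y_2,y_3$ and distinguish three cases, according to the dimension of $\Pi\cap U$.

$\blacksquare$ Suppose that $\Pi\subset U$. We may assume $\partial_a=\partial/\partial y_a$ for $a=1,2$. Then
\[
F\equiv\alpha y_3^3+x_1Q_1(y)+x_2Q_2(y)\mod(x_1,x_2)^2,
\]
and $m_{ai}=\partial_aQ_i$ on $U$. Hence $\partial_am_{bi}=\partial_bm_{ai}$, and $\kappa_b=\partial_b\Delta$ on $U$. By Proposition \ref{prop:second} and Euler's formula, $\Delta$ vanishes on $\Pi$.

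But $\Delta|_\Pi$ is the Jacobian determinant of the binary quadrics $Q_1|_\Pi$ and $Q_2|_\Pi$. These are therefore linearly dependent and have a common zero. That zero is a singular point of $X$, a contradiction.

$\blacksquare$ Suppose that $\dim(\Pi\cap U)=1$. We may assume $\partial_1=\partial/\partial y_3$ and $\partial_2=\partial/\partial x_2$. Then
\[
F|_{x_1=0}=C(y_1,y_2)+x_2^2\ell(y)+\alpha x_2^3,
\]
with $\ell$ linear. We can take $m_{12}=\ell(p_1)x_2$ and $m_{22}=2\ell+3\alpha x_2$.

Put $u=m_{11}|_U$. Since $\partial_1^2F=u(p_1)x_1$, we have $u(p_1)\neq0$. On $U$, we have $m^{11}=2\ell$, $m^{12}=0$ and $m^{22}=u$. Since $\partial_1m_{12}=0$, we obtain
\[
0=\kappa_1|_U=2u(p_1)\ell+\ell(p_1)u.
\]
Evaluating at $p_1$ gives $\ell(p_1)=0$, and then $\ell=0$. So the section $X\cap\{x_1=0\}$ is a cone with vertex $p_1$, a contradiction.

$\blacksquare$ Therefore $V=\Pi\oplus U$. We may assume $\partial_a=\partial/\partial x_a$. Then
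\[
F=C(y)+L(x,y)+H(x),
\]
where $L$ is quadratic in $x$ and linear in $y$, and $H$ is a binary cubic. We take $m_{ai}=\partial_a\partial_i(L+\frac12H)$. With indices denoting derivatives in $x$, Proposition \ref{prop:second} reads
\[
H_{b11}L_{22}-2H_{b12}L_{12}+H_{b22}L_{11}=0\qquad(b=1,2).
\]

If $H\neq0$, we may assume that $H$ is $x_1^3$, $x_1^2x_2$ or $x_1^3+x_2^3$. In the first two cases we get $L_{22}=0$, and $X$ is singular at $p_2$. In the third case we get $L_{11}=L_{22}=0$, so $L=x_1x_2\ell(y)$ and
\[
(\partial_1-\partial_2)F=(x_1-x_2)(3x_1+3x_2-\ell).
\]
By Lemma \ref{lem:eckardt}, $p_1-p_2$ is then an Eckardt point, which is excluded.

Hence $H=0$, and $F$ is invariant under $(x,y)\mapsto(-x,y)$. So $Z\subset\mathcal{I}$, and both are irreducible of dimension $6$.
\end{proof}

By Lemma \ref{lem:32}, a component of dimension $6$ other than $\mathcal{I}$ has type $(4,1)$. Its very general member thus maps onto an elliptic curve.

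Conversely, $\mathcal{I}$ lies in the Noether-Lefschetz locus. It contains the Klein cubic, so it is not contained in $\mathcal{E}$. By part 1), it is a component.

Finally, let $Z\neq\mathcal{E}$ be any component whose very general member maps onto an elliptic curve. Take a very general point of $Z$, lying on no other component. There $A\sim E\times B$, and this splitting persists on a submanifold $\HH\times\HH_4$ of codimension $4$ in $\HH_5$. Each branch through our point of its intersection with $\B$ has dimension at least $6$. Such a branch maps into a component of the Noether-Lefschetz locus, which must be $Z$. Thus $\dim Z\geq6$, and equality holds by part 1). Theorem \ref{thm:NL} is proved. $\Box$

\end{document}
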